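\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathbb W}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of weighted decoupling]{A short proof of the weighted decoupling inequality of Gan and Wu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted decoupling inequality of Gan and Wu at $p=2n/(n-1)$. The proof is the same in every dimension, uses no broad-narrow decomposition and no multilinear estimate, and yields the sharp exponent that they conjectured.
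\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, and let $S\subset\R^n$ be the graph of a $C^2$ function on $[0,1]^{n-1}$ whose Hessian is everywhere positive definite. Given $R\ge1$, cut the neighborhood $N_{R^{-1}}(S)$ into the usual caps $\theta$ of width $R^{-1/2}$ and thickness $R^{-1}$, and write $f_\theta=(\mathbf 1_\theta\wh f\,)^\vee$. Throughout the paper
\[
p=\frac{2n}{n-1}.
\]
At this exponent, the decoupling theorem of Bourgain and Demeter \cite{BD} gives
\[
\|f\|_{L^p(B_R)}^p\le C_\e R^{\e}R^{1/2}\sum_\theta\|f_\theta\|_p^p
\qquad\text{if }\supp\wh f\subset N_{R^{-1}}(S).
\]

Estimates on a subset $Y$ of $B_R$ play a large role in the Schr\"odinger maximal problem \cite{DZ} and in the Falconer distance problem \cite{GIOW,DORZ}. There, $Y$ satisfies a dimension condition or meets few wave packets. Gan and Wu \cite{GW} asked how much can be gained from the measure of $Y$ alone, that is, for which $\alpha$ one has
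\begin{equation}\label{goal}
\|f\|_{L^p(Y)}^p\le C_\e R^\e\Big(\frac{|Y|}{R^n}\Big)^{p\alpha}R^{1/2}\sum_\theta\|f_\theta\|_p^p .
\end{equation}
Their main result \cite[Theorem 1.1]{GW} is \eqref{goal} for unions of unit balls, with $\alpha=\frac1{16}$ if $n=2$ and $\alpha=\frac1{2n(3n-1)}$ if $n\ge3$. They conjectured that $\alpha=\frac{n-1}{4n^2}$ is allowed in all dimensions. We prove their theorem in this stronger form.

\begin{theorem}\label{main}
Let $n\ge2$ and $\alpha=\frac{n-1}{4n^2}$. Then \eqref{goal} holds for every $\e>0$, every measurable $Y\subset B_R$, and every $f$ with $\supp\wh f\subset N_{R^{-1}}(S)$.
\end{theorem}

This contains \cite[Theorem 1.1 and Corollary 1.2]{GW}. Indeed $|Y|\lesssim R^n$, and $\frac{n-1}{4n^2}$ equals $\frac1{16}$ for $n=2$ and exceeds $\frac1{2n(3n-1)}$ for $n\ge3$. We deduce it from an estimate in which $Y$ does not appear.

\begin{theorem}\label{offdiag}
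Let $r=\frac{4n^2}{(n-1)(2n-1)}$. If $\supp\wh f\subset N_{R^{-1}}(S)$, then for every $\e>0$,
\[
\|f\|_{L^r(B_R)}\le C_\e R^\e\Big(\sum_\theta\|f_\theta\|_p^p\Big)^{1/p}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{offdiag}]
We have $\frac1p-\frac1r=\alpha$ and $np\alpha=\frac12$. By H\"older's inequality,
\[
\|f\|_{L^p(Y)}^p\le|Y|^{p\alpha}\|f\|_{L^r(B_R)}^p=\Big(\frac{|Y|}{R^n}\Big)^{p\alpha}R^{1/2}\|f\|_{L^r(B_R)}^p.\qedhere
\]
\end{proof}

An example from \cite{GW} shows that $\alpha$ cannot be increased. Let each $\wh{f_\theta}$ be a nonnegative bump function of integral $1$ adapted to $\theta$, and let $Y$ be the unit ball. Then $\|f\|_{L^p(Y)}^p$ and $\sum_\theta\|f_\theta\|_p^p$ are both comparable to $R^n$, so \eqref{goal} forces $np\alpha\le\frac12$.

\smallskip

Gan and Wu applied \eqref{goal} to the maximal Bochner-Riesz operator in $\R^2$ and $\R^3$. That application uses only the statement of the inequality, and we do not repeat it. Kim \cite{Kim25} later proved further weighted decoupling estimates and improved the resulting almost everywhere convergence theorems.

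The proof in \cite{GW} is a broad-narrow induction. The narrow case uses lower-dimensional decoupling and parabolic rescaling. The broad case uses refined decoupling \cite{GIOW} together with the multilinear restriction and Kakeya theorems \cite{BCT}. The plane needs a separate argument. According to the account in \cite{Kim26}, the method of \cite{Kim25} is also a broad-narrow analysis. We have not compared our exponent with those of \cite{Kim25}, and we claim no priority for it in any dimension where it may follow from that paper.

Of all these tools we keep only refined decoupling, and we treat all $n\ge2$ at once. The idea is as follows. Given $N$ tubes, one can delete at most one short segment from each so that what remains has multiplicity about $N^{1/2}$ at most. Refined decoupling handles what remains. The deleted segments lie in smaller balls, and the estimate of Theorem \ref{offdiag} passes to smaller balls with no loss.

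\begin{remark}
The ingredients have well-known sources. The greedy selection of bushes goes back to Bourgain \cite{Bo}. Assigning tubes to balls of radius $R^{1-\delta}$, and treating the assigned part by induction, is the method of Wolff \cite{Wo} and Tao \cite{Tao}. The closest argument to ours is that of Wang and Wu \cite{WW}. They combine this induction with refined decoupling and two-ends incidence bounds, including a bush bound, to prove restriction estimates. What we add is the observation that their scheme applies to Theorem \ref{offdiag}, and that the crudest bush bound already gives the sharp exponent.
\end{remark}

\medskip

\noindent{\bf Notations:}
\begin{enumerate}
\item[$\bullet$] $B_R$ is the ball of radius $R$ about the origin. For a ball or box $T$, the set $KT$ is its concentric dilate by the factor $K$.
\item[$\bullet$] Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $S$ and on the parameters $A,\beta,\delta$ below, but never on $R$ or on the functions.
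\item[$\bullet$] $K^{O(1)}$ is a power of $K$ whose exponent depends only on $n$.
\item[$\bullet$] $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$.
\end{enumerate}

\section{Proof of Theorem \ref{offdiag}}

Let $\nu(c)$ be the upward unit normal at $c\in S$. The hypotheses on $S$ give
\begin{equation}\label{geom}
|(c'-c)\cdot\nu(c)|\lesssim|c-c'|^2,\qquad|\nu(c)-\nu(c')|\sim|c-c'|\qquad(c,c'\in S).
\end{equation}
For the induction it is convenient to let the caps overlap.

\begin{definition}
A family of functions $\{f_\theta\}$ is \emph{admissible at scale $R$}, with constant $A$, if there are points $c_\theta\in S$, at most $A$ of which lie in any ball of radius $R^{-1/2}$, such that $\wh{f_\theta}$ is supported in
\begin{equation}\label{plate}
\{\xi:\ |\xi-c_\theta|\le AR^{-1/2},\ |(\xi-c_\theta)\cdot\nu(c_\theta)|\le AR^{-1}\}.
\end{equation}
\end{definition}

The family in Theorem \ref{offdiag} is admissible by \eqref{geom}. For any admissible family and $s\ge1$, a ball of radius $sR^{-1/2}$ contains $O(s^{n-1})$ of the points $c_\theta$. In particular there are $O(R^{\frac{n-1}2})$ caps in all.

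Call $\beta>0$ \emph{good} if, for each $A$, the estimate
\begin{equation}\label{good}
\Big\|\sum_\theta f_\theta\Big\|_{L^r(B)}\lesssim R^\beta\Big(\sum_\theta\|f_\theta\|_p^p\Big)^{1/p}
\end{equation}
holds for all $R\ge1$, all balls $B$ of radius $R$, and all families admissible at scale $R$ with constant $A$. Since $r>p$, Bernstein's inequality gives $\|f_\theta\|_r\lesssim\|f_\theta\|_p$, so $\frac{n-1}2$ is good by the triangle inequality. We must show that the infimum $\beta_0$ of the good exponents is $0$.

Fix a good $\beta$ and $0<\delta<\frac12$. For $R\ge2$ put
\[
K=R^\delta,\qquad\rho=R/K,\qquad V=R^{\frac{n+1}2}.
\]
We will prove that every family admissible at scale $R$ satisfies
\begin{equation}\label{step}
\Big\|\sum_\theta f_\theta\Big\|_{L^r(B_R)}\lesssim(\log R)\big(\rho^\beta+K^{O(1)}\big)\Big(\sum_\theta\|f_\theta\|_p^p\Big)^{1/p}.
\end{equation}
This is enough. By translation invariance, \eqref{step} shows that every number larger than $\max\{(1-\delta)\beta,C_n\delta\}$ is good. Letting $\beta$ decrease to $\beta_0$ gives $\beta_0\le\max\{(1-\delta)\beta_0,C_n\delta\}$. Hence $\beta_0\le C_n\delta$ for every $\delta$, and so $\beta_0=0$.

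\bigskip

\noindent{\bf Step 1. Wave packets of equal height}

Fix a real Schwartz function $\eta$ with $\int\eta^2=1$ and $\supp\wh\eta\subset B_{1/4}$. By Poisson summation, $\sum_{k\in\mathbb Z^n}\eta(x-k)^2=1$. For each $\theta$, let $\T_\theta$ be a lattice tiling of $\R^n$ by $R^{1/2}\times\dots\times R^{1/2}\times R$ boxes with long side parallel to $\nu(c_\theta)$. We call these boxes tubes. They have volume $V$, and tubes of different caps are regarded as distinct.

Let $\eta_T$ be the function $\eta$ carried from $[-\frac12,\frac12]^n$ to $T$ by an affine map, whose linear part depends only on $\theta$. Then, for every $x$,
\begin{equation}\label{eta}
\sum_{T\in\T_\theta}\eta_T(x)^2=1,\qquad\sum_{T\in\T_\theta}|\eta_T(x)|\lesssim1,\qquad\sum_{T\in\T_\theta:\,x\notin KT}|\eta_T(x)|\lesssim R^{-2n}.
\end{equation}
Thus $f_\theta=\sum_{T\in\T_\theta}\eta_T^2f_\theta$. After enlarging $A$, both $\eta_Tf_\theta$ and $\eta_T^2f_\theta$ have Fourier support in \eqref{plate}.

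Normalize $\sum_\theta\|f_\theta\|_p^p=1$, and let $h_T=\|\eta_Tf_\theta\|_\infty$ for $T\in\T_\theta$. Bernstein's inequality and \eqref{eta} give
\begin{equation}\label{heights}
V\sum_Th_T^p\lesssim\sum_\theta\sum_{T\in\T_\theta}\|\eta_Tf_\theta\|_p^p\le1.
\end{equation}
In particular $h_T\lesssim1$. Discard the tubes with $h_T\le R^{-2n}$ or $KT\cap B_R=\varnothing$. Since $|\eta_T^2f_\theta|\le h_T|\eta_T|$, by \eqref{eta} they contribute $O(R^{-n})$ at each point of $B_R$, and hence $O(1)$ in $L^r(B_R)$. The other tubes fall into $O(\log R)$ classes, on each of which $h/2<h_T\le h$ for some $h$.

Let $\T$ be one class, and let $N=\#\T$. Each cap has $O(KR^{\frac{n-1}2})$ tubes with $KT\cap B_R\neq\varnothing$, so
\begin{equation}\label{count}
N\lesssim KR^{n-1}.
\end{equation}
For $T\in\T\cap\T_\theta$ put $f_T=h^{-1}\eta_T^2f_\theta$. Then
\begin{equation}\label{packet}
|f_T|\le|\eta_T|\quad\text{and}\quad\wh{f_T}\text{ is supported in the set \eqref{plate}}.
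\end{equation}
For $\W\subset\T$ write $F_\W=\sum_{T\in\W}f_T$. The class $\T$ contributes $hF_\T$ to $\sum_\theta f_\theta$, and $h^pVN\lesssim1$ by \eqref{heights}. So \eqref{step} follows once we show
\begin{equation}\label{reduced}
\|F_\T\|_{L^r(B_R)}^p\lesssim\big(\rho^{p\beta}+K^{O(1)}\big)VN.
\end{equation}

\bigskip

\noindent{\bf Step 2. Bush decomposition}

Let $\cB$ be a cover of $B_R$ by $O(K^n)$ balls of radius $\rho$ whose doubles have bounded overlap.

\begin{lemma}\label{bush}
There are sets $\T_B\subset\T$, $B\in\cB$, with $\sum_B\#\T_B\lesssim N$, such that each $x\in B$ lies in $KT$ for $\lesssim K^{O(1)}N^{1/2}$ tubes $T\in\T\setminus\T_B$.
\end{lemma}

\begin{proof}
As long as some point lies in $KT$ for at least $N^{1/2}$ of the tubes not yet removed, choose such a point $x_j$ and remove all these tubes. We call them the bush with root $x_j$. The bushes are disjoint, so there are at most $N^{1/2}$ of them. Let $\T_B$ be the union of the bushes with root in $2B$. By bounded overlap, $\sum_B\#\T_B\lesssim N$.

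Fix $x\in B$. Fewer than $N^{1/2}$ of the tubes that were never removed satisfy $x\in KT$. Every other tube of $\T\setminus\T_B$ belongs to a bush with $|x_j-x|\ge\rho$. If $KT$ contains both $x$ and $x_j$, and $T\in\T_\theta$, then $\nu(c_\theta)$ is within $O(KR^{1/2}/\rho)=O(K^2R^{-1/2})$ of $\pm(x-x_j)/|x-x_j|$. By \eqref{geom} this allows $O(K^{2n-2})$ caps, and each cap has $O(K^n)$ tubes with $x\in KT$. So each of these bushes contributes $O(K^{3n-2})$ tubes.
\end{proof}

On each ball $B$ we split $F_\T$ into the near part $F_{\T_B}$ and the far part $F_{\T\setminus\T_B}$.

\bigskip

\noindent{\bf Step 3. Near part}

We apply \eqref{good} at scale $\rho$ to show that
\begin{equation}\label{near}
\|F_{\T_B}\|_{L^r(B)}^p\lesssim\rho^{p\beta}\,V\,\#\T_B.
\end{equation}
Let $\phi$ be a fixed Schwartz function rescaled to $B$, with $|\phi|\ge1$ on $B$ and $\supp\wh\phi\subset B_{1/\rho}$. Choose a maximal $\rho^{-1/2}$-separated set $\{c_\tau\}\subset S$. Assign each $\theta$ to one $\tau$ with $|c_\theta-c_\tau|\le\rho^{-1/2}$, and write $\theta\in\tau$. Put
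\[
G_\theta=F_{\T_B\cap\T_\theta},\qquad g_\tau=\phi\sum_{\theta\in\tau}G_\theta,\qquad\text{so that}\quad\sum_\tau g_\tau=\phi F_{\T_B}.
\]
By \eqref{geom}, the family $\{g_\tau\}$ is admissible at scale $\rho$, with a constant depending only on $A$ and $S$.

By \eqref{eta} and \eqref{packet} we have $|G_\theta|\lesssim1$. Each $\tau$ contains $O(K^{\frac{n-1}2})$ caps, and $p-2=\frac2{n-1}$, so
\[
\|g_\tau\|_\infty^{p-2}\lesssim K.
\]
Since $\rho\ge R^{1/2}$, the Fourier supports of the functions $\phi G_\theta$ have bounded overlap. Therefore
\[
\sum_\tau\|g_\tau\|_2^2\lesssim\sum_\theta\int|\phi|^2|G_\theta|^2\lesssim\sum_{T\in\T_B}\int|\phi|^2|\eta_T|\lesssim\rho R^{\frac{n-1}2}\,\#\T_B=K^{-1}V\,\#\T_B.
\]
In the third inequality we used that $\phi$ decays at scale $\rho$ along the axis of $T$, while $\eta_T$ decays at scale $R^{1/2}$ across it.

Multiplying the last two estimates, the powers of $K$ cancel and we get $\sum_\tau\|g_\tau\|_p^p\lesssim V\,\#\T_B$. As $\beta$ is good, \eqref{near} follows.

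\bigskip

\noindent{\bf Step 4. Far part}

Here we use our one outside result, the refined decoupling theorem of Guth, Iosevich, Ou and Wang.

\begin{theorem}[{\cite[Theorem 4.2]{GIOW}}]\label{refined}
Let $q=\frac{2(n+1)}{n-1}$, $\e,\delta>0$ and $M\ge1$. Let $\W\subset\bigcup_\theta\T_\theta$ be finite, and let the functions $f_T$, $T\in\W$, satisfy \eqref{packet}. Suppose that each point of a measurable set $X\subset B_R$ lies in $R^\delta T$ for at most $M$ tubes $T\in\W$. Then
\[
\int_X\Big|\sum_{T\in\W}f_T\Big|^q\le C_{\e,\delta,A}\,R^\e M^{\frac2{n-1}}\,V\,\#\W.
\]
\end{theorem}

\begin{remark}
The theorem is usually stated with $\sum_T\|f_T\|_q^q$ on the right, which is $O(V\#\W)$ here; see \cite[Theorem 1.1(a)]{DORZ} and \cite[Theorem 3.1]{Kim26}. In the usual statement the tubes are thickened by a small power $R^{\delta'}$, and $X$ is a union of $R^{1/2}$-cubes, each meeting at most $M$ thickened tubes. To get the form above, take $\delta'$ small compared with $\e$ and $\delta$, and replace $X$ by the union of the cubes that meet it. Then split $\W$ into $R^{O(\delta')}$ families in which the thickened tubes of each cap are disjoint. The constant $A$ is absorbed by lowering $R$ by a constant factor.
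\end{remark}

Apply Theorem \ref{refined} with $\e=\delta$, $\W=\T\setminus\T_B$ and $X=B\cap B_R$. By Lemma \ref{bush} we may take $M\sim K^{O(1)}N^{1/2}$, so
\[
\|F_{\T\setminus\T_B}\|_{L^q(B\cap B_R)}^q\lesssim K^{O(1)}N^{\frac n{n-1}}V.
\]
Since $r<q$, H\"older's inequality gives
\begin{align*}
\|F_{\T\setminus\T_B}\|_{L^r(B\cap B_R)}
&\lesssim K^{O(1)}R^{\frac nr-\frac nq}\big(N^{\frac n{n-1}}V\big)^{1/q}\\
&=K^{O(1)}\Big(\frac N{R^{n-1}}\Big)^{\frac1{2n(n+1)}}(VN)^{1/p}.
\end{align*}
To check the equality, note that on both sides $N$ has exponent $\frac n{2(n+1)}$ and $R$ has exponent $\frac{(n-1)(n^2+2n-1)}{4n(n+1)}$. By \eqref{count}, we conclude that
\begin{equation}\label{far}
\|F_{\T\setminus\T_B}\|_{L^r(B\cap B_R)}^p\lesssim K^{O(1)}VN.
\end{equation}

Finally, we sum over the $O(K^n)$ balls of $\cB$. Using $p\le r$, then \eqref{near} and \eqref{far}, and then Lemma \ref{bush}, we obtain
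\begin{align*}
\|F_\T\|_{L^r(B_R)}^p&\le\sum_{B\in\cB}\|F_\T\|_{L^r(B\cap B_R)}^p\\
&\lesssim\rho^{p\beta}V\sum_{B\in\cB}\#\T_B+K^{O(1)}VN\lesssim\big(\rho^{p\beta}+K^{O(1)}\big)VN.
\end{align*}
This is \eqref{reduced}, and the proof of Theorems \ref{offdiag} and \ref{main} is complete.\qed

\end{document}
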